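\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\two}{\{0,1\}}

\title[A short construction for unfriendly partitions]
{A short construction of a locally finite Borel graph with no Borel
unfriendly partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 05C15, 28A05, 54H05}
\keywords{Unfriendly partition, Borel graph, eventual equality,
  parity function, measure preserving graph}

\begin{document}

\begin{abstract}
Pelayo-G\'omez recently settled a question of Thomas by constructing a
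locally finite Borel graph with no Borel unfriendly partition. We give a
simpler proof of this theorem, including all its structural, category and
measure conclusions. Our graph is defined by a single rule on a space of
sequences, and its components are the classes of eventual equality.
Counting words shows that its unfriendly colourings are proper. They are
therefore parity functions, which are neither measurable nor Baire
measurable. With another choice of alphabets the graph preserves a
probability measure. This shows that finite average degree cannot be
omitted from a theorem of Conley and Tamuz, and answers a question of
theirs.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a locally finite graph. A colouring $c\colon V(H)\to\two$ is
\emph{unfriendly at} a vertex $v$ if
\[
 |\{w\in N_H(v):c(w)=c(v)\}|\le\tfrac12\deg_H(v).
\]
If this holds at every vertex, then $c$ is \emph{unfriendly}, and it
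divides $V(H)$ into an \emph{unfriendly partition}.

Maximum cuts provide such colourings for finite graphs, and compactness
provides them for all locally finite graphs \cite{AMP90}. A question of
Thomas, recorded in \cite{Co14}, asks whether the colouring can be chosen
Borel when the graph is Borel. Pelayo-G\'omez \cite{PG26} showed that in
general it cannot.

\begin{maintheorem}[Pelayo-G\'omez]\label{thm:borel}
Some locally finite Borel graph has no Borel unfriendly colouring.
\end{maintheorem}

The answer is positive for several classes of graphs. Conley and Tamuz
\cite{CT21} find Borel unfriendly colourings under bounded degree and
subexponential growth. They also find them on an invariant conull set
when the graph preserves a probability measure and has finite average
degree. Conley, Marks and Unger \cite{CMU20} treat locally finite forests
without leaves, in the Baire measurable and hyperfinite measurable
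settings. The paper \cite{PG26} itself contains positive results in
maximum degree four, which are independent of the counterexample and are
not considered here.

Our aim is a simpler proof of the following stronger statement, which is
\cite[Theorem~B]{PG26}.

\begin{maintheorem}[Pelayo-G\'omez]\label{thm:main}
There is a closed, locally finite graph $G$ on a zero-dimensional Polish
space $Y$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $E_G$ is hyperfinite, each component is bipartite and one-ended and
  has unbounded degrees, and each degree is an odd number at least five;
\item all unfriendly colourings of $G$ are proper;
\item a Baire measurable colouring is never unfriendly on a comeager set;
\item $Y$ carries an atomless, fully supported, $E_G$-quasi-invariant
  Borel probability $\lambda$ with $\int\deg_G\,d\lambda<\infty$ for which
  no measurable colouring is unfriendly almost everywhere, and $Y$ carries
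  no $E_G$-invariant Borel probability.
\end{enumerate}
One can take $Y$ to be an explicit $G_\delta$ subspace of
$2^{\N}\times\two\times\N$.
\end{maintheorem}

Borel maps are Baire measurable, so (iii) contains
Theorem~\ref{thm:borel}.

Conley and Tamuz asked whether their measure preserving theorem
\cite[Theorem~1]{CT21} holds without the assumption of finite average
degree. The example in \cite{PG26} has no invariant probability, and the
question is listed there as open. Our construction answers it by a change
of parameters.

\begin{maintheorem}\label{thm:pmp}
There are a graph $G$ as in
Theorem~\ref{thm:main}\textup{(i)--(iii)} and an atomless
$E_G$-invariant Borel probability $\mu$ such that no $\mu$-measurable
colouring of $G$ is unfriendly almost everywhere.
\end{maintheorem}

The proof in \cite{PG26} builds three graphs. It begins with the forest
that erases the first $1$ of a binary sequence, which is the shift graph
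of \cite{KST99}. It attaches leaves to make the degrees odd, and then
replaces vertices by fibres whose sizes solve a recursion. Structure,
category and measure must then be transferred between the base and the
fibre space. The treatment of invariant measures goes through an auxiliary
infinite measure.

We keep three ideas from that proof. The first is to erase the first
marked entry of a sequence and appeal to the classical irregularity of
parity functions. The second is the forcing mechanism: vertices with a
common neighbourhood of odd size receive the same colour, and a large set
of them dictates the colour of a neighbour. The third is to make the
degree integrable by a change of density.

The new point is that a sequence space already contains the required
sets of vertices, provided the entries before the first mark may be
rewritten freely. We therefore need only one graph on one space, with no
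leaves, fibres or recursion, and there is nothing to transfer. Odd degrees
and majorities come from one count of words. Connectedness is eventual
equality, a product measure is quasi-invariant, and the Borel--Cantelli
lemma excludes invariant probabilities.

Section~\ref{sec:graph} defines the graph and proves its combinatorial
properties. Section~\ref{sec:regularity} proves
Theorems~\ref{thm:main} and~\ref{thm:pmp}, using only textbook facts about
measure and category \cite{Ke95}. Section~\ref{sec:scope} comments on the
limits of the construction.

\subsection*{Conventions}

We write $\N=\{0,1,\ldots\}$, and $E_G$ for the relation of lying in the
same component of $G$. The \emph{saturation} of a set is the union of the
components that meet it. The relation $E_G$ is \emph{hyperfinite} if it is
the union of an increasing sequence of Borel equivalence relations whose
classes are finite. Measures are completed. A measure is
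\emph{quasi-invariant} if null sets have null saturations, and
\emph{invariant} if it is preserved by all Borel partial bijections that
keep each point in its component. A connected locally finite graph is
\emph{one-ended} if removing any finite set of vertices leaves exactly one
infinite component.

\section{An explicit graph and its rigidity}\label{sec:graph}

\subsection{Erasing the first mark}

For $j\in\N$, put $b_j=5^{j+1}$ and fix an even integer $m_j$ with
$2\le m_j<b_j$. Theorem~\ref{thm:main} will use $m_j=2$, and
Theorem~\ref{thm:pmp} will use $m_j=b_j-1$. Let
\[
 A_j=\{-m_j,\ldots,-1,0,\ldots,b_j-1\},\qquad X=\prod_{j\in\N}A_j.
\]
A \emph{word} of length $n$ is an element of $\prod_{j<n}A_j$. A
\emph{mark} of a word or sequence is a position at which its entry is
negative. Let $Y$ be the set of sequences in $X$ with infinitely many
marks.

The set $Y$ is a dense $G_\delta$ in the compact space $X$, so it is a
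zero-dimensional Polish space. The continuous injection
\[
 x\longmapsto\bigl(0^{x(0)+m_0}\,1\,0^{x(1)+m_1}\,1\cdots,\ 0,\ 0\bigr)
\]
identifies $X$ with a closed subset of $2^{\N}\times\two\times\N$, and
hence $Y$ with a $G_\delta$ subset.

For $x\in Y$, let $k(x)<\ell(x)$ be its first two marks. For $x,y\in Y$,
define
\begin{equation}\label{eq:edge}
 x\to y\quad\Longleftrightarrow\quad
 k(y)=\ell(x)\ \text{ and }\ y(j)=x(j)\text{ for all }j\ge\ell(x).
\end{equation}
In words, we erase the first mark of $x$ by overwriting everything before
the second mark with arbitrary nonnegative entries. For example,
$(3,-1,7,-2,\ldots)\to(4,20,0,-2,\ldots)$ if the omitted entries agree.

Let $G$ join $x$ and $y$ when $x\to y$ or $y\to x$. As $k$ increases along
arrows, there are no loops and each edge has just one direction. The
functions $k$ and $\ell$ are locally constant, so $G$ is closed in $Y^2$.

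\subsection{Counting neighbours}

Put $N^+(x)=\{y:x\to y\}$ and $N^-(x)=\{w:w\to x\}$.

\begin{lemma}\label{lem:count}
For every $x\in Y$, the degree of $x$ is finite and odd,
$|N^+(x)|\ge5^{\ell(x)}\ge5$, and $|N^+(x)|>|N^-(x)|$. All members of
$N^+(x)$ have the same neighbourhood.
\end{lemma}

\begin{proof}
Write $k=k(x)$, $\ell=\ell(x)$ and $P_n=b_0\cdots b_{n-1}$, with $P_0=1$.
We obtain $N^+(x)$ by replacing the first $\ell$ entries of $x$ with a word
that has no mark. We obtain $N^-(x)$ by replacing the first $k$ entries
with a word that has exactly one mark. Hence
\begin{equation}\label{eq:count}
 |N^+(x)|=P_\ell,\qquad |N^-(x)|=\sum_{j<k}m_j\,\frac{P_k}{b_j}.
\end{equation}
The number $P_\ell$ is odd and at least $5^\ell$. Each term of the sum is
an even integer less than $P_k$. So the degree is odd, and
$|N^-(x)|\le kP_k<b_kP_k\le P_\ell$.

These descriptions also show that the neighbourhood of a vertex depends
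only on its first mark and its entries from that mark on. The members of
$N^+(x)$ share these data.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
A colouring that is unfriendly at every vertex of a component is proper on
that component.
\end{proposition}

\begin{proof}
Let $x$ lie in the component. The members of $N^+(x)$ have a common
neighbourhood of odd size, so they all take the colour that is in the
minority there. They make up more than half of the neighbours of $x$, so
$x$ takes the other colour. Thus every edge $x\to y$ is properly coloured.
\end{proof}

\begin{proposition}\label{prop:structure}
Two points of $Y$ lie in the same component if and only if they agree from
some position on. The length of any walk between them has the parity of
the number of positions that are marks of exactly one of them. Moreover,
$G$ satisfies Theorem~\ref{thm:main}\textup{(i)}.
\end{proposition}

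\begin{proof}
Adjacent points are eventually equal. For the converse, let $p(x)$ be $x$
with its first $\ell(x)$ entries replaced by zeros, so that $x\to p(x)$.
For each mark $n>k(x)$ of $x$, the orbit $x,p(x),p^2(x),\ldots$ passes
through the sequence obtained by replacing the first $n$ entries of $x$
with zeros. So the orbits of two eventually equal points meet.

It follows that $E_G$ is hyperfinite, being the increasing union of the
relations of agreement from position $n$ on. Crossing an edge adds or
removes exactly one mark. This gives the claim about walks, and shows that
$G$ is bipartite. By Lemma~\ref{lem:count}, the degrees are odd and at
least five, and they tend to infinity along each orbit.

Finally, let $S$ be a finite subset of a component $C$, and let
$K\supseteq S$ consist of the points whose orbit meets $S$. If the orbit
of $x$ contains $y$, then $x$ agrees with $y$ from $k(y)$ on, so $K$ is
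finite. The infinite set $C\setminus K$ is closed under $p$, and any two
orbits in it meet, so it is connected. Hence $C\setminus S$ has exactly
one infinite component.
\end{proof}

\section{Measure and category}\label{sec:regularity}

For each $j$, let $\mu_j$ be a probability on $A_j$ that gives every
element positive mass and gives the negative elements total mass between
$1/3$ and $2/3$. Let $\mu=\prod_j\mu_j$. This measure has full support.
Since $(2/3)^n\to0$, it has no atoms and $\mu(Y)=1$. Thus $Y$ is both
conull and comeager in $X$, and we may work in either space.

Write $[u]$ for the cylinder of sequences in $X$ that extend a word $u$.
If $u$ and $v$ have the same length, the substitution $uz\mapsto vz$ is a
homeomorphism from $[u]$ to $[v]$ that multiplies $\mu$ by a positive
constant. There are countably many substitutions. By
Proposition~\ref{prop:structure}, the saturation of a subset of $Y$ is the
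union of its images under them. So saturations of meager sets are meager,
and $\mu$ is quasi-invariant.

\subsection{The parity obstruction}

\begin{proposition}\label{prop:parity}
No colouring of $G$ is Baire measurable and unfriendly on a comeager set.
None is $\mu$-measurable and unfriendly $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
Suppose $c$ is a colouring of either kind. Remove from $Y$ the saturation
of the set where $c$ is not unfriendly. What remains is a comeager,
respectively conull, union of components, and $c$ is proper on it by
Proposition~\ref{prop:rigid}. One of its two colour classes, say $B$, is
nonmeager with the Baire property, respectively measurable with
$\mu(B)>0$.

By Proposition~\ref{prop:structure}, changing one entry of a point of $Y$
from negative to nonnegative moves it an odd distance in its component.
So for every word $u$, of length $n$ say, and every
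$z\in\prod_{j>n}A_j$,
\begin{equation}\label{eq:parity}
 \text{the $a\in A_n$ with $uaz\in B$ are all negative or all
 nonnegative.}
\end{equation}

In the category case, $B$ is comeager in some cylinder $[u]$. Then for
comeagerly many $z$, both $u(-1)z$ and $u0z$ lie in $B$, contrary to
\eqref{eq:parity}.

In the measure case, \eqref{eq:parity} and Fubini's theorem give
$\mu(B\cap[u])\le\frac23\mu([u])$ for every word $u$. An open set
$V\supseteq B$ is a countable disjoint union of cylinders, so
$\mu(B)\le\frac23\mu(V)$. Outer regularity now gives
$\mu(B)\le\frac23\mu(B)$, contrary to $\mu(B)>0$.
\end{proof}

\subsection{Alphabets with no invariant probability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m_j=2$. Let $\mu_j$ give mass $1/4$ to each of $-2$ and $-1$, and
spread the rest evenly. Propositions~\ref{prop:structure},
\ref{prop:rigid} and~\ref{prop:parity} give (i), (ii) and (iii),
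respectively.

The degree is locally constant by \eqref{eq:count}. Put
\[
 d\lambda=\frac{d\mu}{D\deg_G},\qquad\text{where }
 D=\int_Y\frac{d\mu}{\deg_G}\in(0,1).
\]
Then $\lambda$ is a probability with $\int\deg_G\,d\lambda=1/D<\infty$. It
has the same null sets as $\mu$. Hence it is atomless, fully supported and
quasi-invariant, and Proposition~\ref{prop:parity} applies to it.

Suppose that $\nu$ is an invariant Borel probability on $Y$. Changing the
$j$th entry keeps a point in its component, so the $b_j+2$ values of that
entry are equally likely under $\nu$. Therefore
\[
 \sum_j\nu\{x:x(j)<0\}=\sum_j\frac{2}{b_j+2}<\infty.
\]
By the Borel--Cantelli lemma, $\nu$-almost every point has only finitely
many marks. But $Y$ contains no such point. This proves (iv).
\end{proof}

\subsection{Alphabets with an invariant probability}

\begin{proof}[Proof of Theorem~\ref{thm:pmp}]
Take $m_j=b_j-1$, and let $\mu_j$ be uniform. The negative elements have
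mass $(b_j-1)/(2b_j-1)\in[1/3,2/3]$, so Propositions~\ref{prop:rigid},
\ref{prop:structure} and~\ref{prop:parity} apply. Every substitution
$uz\mapsto vz$ now preserves $\mu$. A Borel partial bijection that keeps
points in their components splits into countably many Borel restrictions
of substitutions, so it preserves $\mu$ as well.
\end{proof}

\section{Scope of the construction}\label{sec:scope}

Theorem~\ref{thm:pmp} is consistent with \cite[Theorem~1]{CT21}. If $\mu$
is invariant, counting each edge at its two ends gives
$\int|N^+|\,d\mu=\int|N^-|\,d\mu$. Since $|N^+|>|N^-|$ everywhere, both
integrals are infinite. The measure in that example can thus be chosen
invariant, or reweighted to have finite average degree, but not both.

As in \cite{PG26}, the forcing mechanism requires unbounded degrees. If
$x\to y\to w$, then $N^+(x)\subseteq N^-(w)$, and so
$|N^+(x)|<|N^+(w)|$. The construction therefore says nothing about
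Thomas's question for graphs of bounded degree.

\section*{Use of AI tools}

This paper was written by Claude, an AI system made by Anthropic. None of
the proofs depends on machine computation.

\end{document}
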